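# Beyond the log² barrier in online Beck–Fiala

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altschuler and Tikhomirov signed $d$-sparse vectors online with prefix discrepancy $O(\sqrt d)$. Hmadi improved their failure probability to $CT\exp(-cd/\log^2 d)$ and showed that $\log^2 d$ is a barrier for the method. We obtain failure probability $\exp(-d/\log d)$ in the whole range where those bounds are nontrivial, and prove that this exponent is optimal. We show that sparsity $d\gtrsim\log T\log\log T$ is necessary, and that it suffices when each coordinate lies in at most $T^{1/\log\log T}$ distinct supports. For vectors in $[-1,1]^n$ we show that the optimal prefix discrepancy is $\Theta(\sqrt n+\sqrt{\log n\log T})$ for all $T\ge n$, and we achieve $O(\sqrt n)$ at every prescribed time.

## 1. Introduction

Vectors $a_1,\dots,a_T\in\mathbb R^n$ are fixed in advance and revealed one at a time. A randomized algorithm chooses $\varepsilon_t\in\{\pm1\}$ on seeing $a_t$. Put
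$$S_t=\sum_{s\le t}\varepsilon_sa_s,\qquad \operatorname{disc}_T=\max_{t\le T}\|S_t\|_\infty .$$
Let $d\ge2$ and $\ell=\log(ed)$. The sequence is *$d$-admissible* if $\|a_t\|_\infty\le1$ and $\|a_t\|_2^2\le d$ for all $t$. This includes all $d$-sparse sequences in $[-1,1]^n$. The letters $c,C$ denote positive absolute constants.

### Previous results

* Kulkarni, Reis and Rothvoss [KRR] proved $\operatorname{disc}_T=O(\sqrt{d\log T})$, and Aden-Ali [AA] gave a linear-time algorithm. The lower bound $\Omega(\sqrt{\log T})$ of [KRR] shows that $O(\sqrt d)$ requires $d\gtrsim\log T$.
* Altschuler and Tikhomirov [AT] obtained $O_\eta(\sqrt d)$ for $d$-sparse sequences, with failure probability $C_\eta T\exp(-c_\eta d/\ell^{2+\eta})$.
* Hmadi [H] proved the best bound known to us. For $d$-admissible sequences,
$$\mathbb P\{\operatorname{disc}_T>C\sqrt d\}\le CT\exp(-cd/\ell^2).\tag{1}$$
Thus $d\gtrsim\log T(\log\log T)^2$ suffices. He also showed that the loss $\ell^2$ is unavoidable for the method of one-dimensional compact potentials.
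* For vectors in $[-1,1]^n$, Hmadi's theorem on smooth bodies gives $O(\sqrt{(n+\log T)\log n})$. At an arbitrarily late prescribed time, [KRR] gives $O(\sqrt{n\log n})$, while $O(\sqrt n)$ was known for random inputs [BS].

### New results

Let $N=\exp(2e^{\sqrt\ell})$. Then $N\ge d^2\ge d\ell$, and $N$ grows faster than any power of $d$.

A *cover* is a sequence of sets $E_t\subseteq[n]$, fixed in advance and revealed with the $a_t$, such that
$$|E_t|\le N,\qquad |a_t(i)|\le\ell^{-1/2}\ \text{ for } i\notin E_t .$$
Its *degree* is the largest number of **distinct** sets $E_t$ containing one coordinate. There are three basic examples.

* Every $d$-admissible sequence has the cover $E_t=\{i:|a_t(i)|>\ell^{-1/2}\}$, of degree at most $T$.
* For $d$-sparse vectors the supports form a cover. Its degree is at most the largest number of nonzero entries in a row of the matrix $(a_1,\dots,a_T)$.
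* If $n\le N$, then $E_t=[n]$ is a cover of degree $1$.

**Theorem 1.** For all $d\ge2$ and $\Delta,\lambda\ge1$ there is a randomized online algorithm with the following property. For all $n,T$ and every $d$-admissible sequence given with a cover of degree at most $\Delta$,
$$\mathbb P\Big\{\operatorname{disc}_T>C\big(\sqrt d+\sqrt{\lambda\ell}+\ell\sqrt{\log\Delta}\big)\Big\}\le Te^{-\lambda}.$$

**Corollary.**

**(a)** For every $A\ge1$ there is an algorithm such that every $d$-admissible sequence with $T\le\exp(Ad/\ell^2)$ satisfies
$$\mathbb P\{\operatorname{disc}_T>C\sqrt{Ad}\}\le\exp(-Ad/\ell).$$

**(b)** Let $T\ge16$ and $d\ge\log T\log\log T$. Given a cover of degree at most $T^{1/\log\log T}$, one can achieve $\operatorname{disc}_T\le C\sqrt d$ with probability at least $1-1/T$.

**(c)** For all $d,T\ge2$ and all $d$-admissible sequences, one can achieve $\operatorname{disc}_T\le C(\sqrt d+\ell\sqrt{\log T})$ with probability at least $1-1/T$.

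*Proof.* For (a), use the first cover above with $\log\Delta=Ad/\ell^2$ and $\lambda=2Ad/\ell$. For (c), use it with $\Delta=T$ and $\lambda=2\log T$. For (b), take $\lambda=2\log T$. The functions $d/\ell$ and $d/\ell^2$ increase for $d\ge e$, so $\lambda\ell+\ell^2\log\Delta\le Cd$. ∎

Part (a) needs no structural assumption. It improves the exponent in (1) throughout the range where (1) is nontrivial. In the dense setting we get more.

**Theorem 2.** For every $n\ge2$ there is an online algorithm, depending only on $n$, such that for every fixed infinite sequence in $[-1,1]^n$, every $t$ and every $\lambda>0$,
$$\mathbb P\big\{\|S_t\|_\infty>C(\sqrt n+\sqrt{\lambda\log n})\big\}\le e^{-\lambda}.$$

**Theorem 3.** For every integer $d\ge4$ and every $R\ge\log d$ there is a positive integer $k\le CR^2/\log d$ with the following property. For every $T\ge k$ and every online algorithm, some fixed sequence in $[-1,1]^d$ has
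$$\mathbb P\{\operatorname{disc}_T>R\}\ge2^{-k}.$$
If $T\ge16^k$, the right side can be replaced by $1-e^{-\sqrt T}$.

These instances are $d$-sparse and have a cover of degree $1$. Three optimality statements follow.

1. Taking $R$ to be a constant multiple of $\sqrt d$ shows that **the exponent $d/\log d$ in (a) is optimal**.
2. The same choice shows that $O(\sqrt d)$ is impossible when $d=o(\log T\log\log T)$. So **the threshold in (b) is optimal**, and the $\log\log T$ factors in [AT, H] cannot be removed entirely.
3. For $T\ge n\ge4$, **the optimal online prefix discrepancy in $[-1,1]^n$ is**
$$\Theta\big(\sqrt n+\sqrt{\log n\log T}\big).$$
The upper bound is Theorem 2 with $\lambda=2\log T$. The lower bound $c\sqrt n$ comes from the columns of a Hadamard matrix. When the second term dominates, apply Theorem 3 with $R=c\sqrt{\log n\log T}$.

We do not know whether the degree hypothesis in (b) can be dropped. Without it, the threshold lies between $\log T\log\log T$ and $\log T(\log\log T)^2$, and (c) is within a factor $O(\sqrt{\log d})$ of optimal for $T\ge d$.

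### Method and credit

We use the Metropolis framework of [AT], which combines ideas of Smirnov and Vershynin [SV] with the coupling of [AA]. The proofs of (1) and of the bound in [AT] use product measures. Their walks get stuck when many coordinates of one arrival are near the boundary.

Our main new idea is to let those coordinates share a random label that moves the boundary outward. After averaging over the label, the boundary has small curvature at *every* point (Lemma 7).

The polynomial in Lemma 5 is an explicit version of the curvature profile in [H]. Smooth norms also appear as potentials in [H], and Wengiel [W] uses a state-dependent translation of a potential for random inputs. Theorem 2 uses a Moser-type iteration. Theorem 3 combines an adaptive strategy, in the spirit of Spencer's balancing games [S], with the sign-guessing argument of [A+, KRR].

## 2. The Metropolis framework

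Write $D_vU(x)=U(x+v)+U(x-v)-2U(x)$. Let $F=e^{-U}$ be a positive probability density. The *Metropolis step* in direction $v$ moves $x$ to $x+\delta v$, where $\delta\in\{-1,0,1\}$ and
$$\mathbb P\{\delta=\pm1\}=\tfrac13\min\{1,F(x\pm v)/F(x)\}.$$
It preserves $F$ by detailed balance.

Call the step *balanced* if $D_vU(x)\le1$. In that case either one of the two ratios is at least $1$, or both are below $1$ and their sum is at least $2e^{-1/2}>1$. Either way, $\mathbb P\{\delta\ne0\}\ge1/3$.

**Lemma 4** ([AA, Lemma 6]; see also [AT]). Suppose three laws on $\{-1,0,1\}$ each give mass at most $1/3$ to $1$, at most $1/3$ to $-1$, and at least $1/3$ to $\{\pm1\}$. Then they have a coupling with $\delta^1+\delta^2+\delta^3\in\{\pm1\}$ almost surely.

Both of our algorithms run three copies of a walk that makes one Metropolis step per arrival. If all three steps are balanced, we couple them by Lemma 4 and output
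$$\varepsilon_t=\delta_t^1+\delta_t^2+\delta_t^3 .$$
Otherwise we take the steps independently and output $+1$. Conditionally on the past of all three copies, each copy follows its own transition rule. Hence each copy has the law of a single walk.

We assume exact sampling and exact real arithmetic, and make no claim about bit complexity.

## 3. One-dimensional densities

Fix $\kappa\ge1$. For an integer $r\ge2$, let
$$\phi_r(x)=\sum_{k=0}^r x^{2k},$$
and let $\nu_r$ be the probability density proportional to $e^{-\kappa\phi_r}$.

**Lemma 5.** Let $Z\sim\nu_r$.

(a) If $|u|\le1/(7r)$, then $D_u\phi_r(x)\le3u^2\phi_r''(x)$.

(b) $\mathbb P\{|Z|>2\}\le\exp(-\kappa4^r)$.

(c) Let $Z_i$ be independent, with each $|Z_i|$ stochastically dominated by $|Z|$. If $\|b\|_\infty\le\beta$ and $\|b\|_2^2\le d$, then for all $m>0$,
$$\mathbb P\Big\{\kappa\sum_i b_i^2\phi_r''(Z_i)>C\kappa d+8r^2\beta^2m\Big\}\le e^{-m}.$$

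*Proof.* Write $\phi=\phi_r$. Then $\phi''=\sum_{k<r}\gamma_kx^{2k}$, where $\gamma_k=(2k+2)(2k+1)$. We have
$$\phi''\le4r^2\phi,\qquad \phi''\le8\phi^3,\qquad|\phi'''|\le7r\phi''.\tag{2}$$
The first inequality holds because $\gamma_k\le4r^2$. The second holds because $x^{2k}$ has coefficient $\binom{k+2}2$ in $\phi^3$ for $k\le r$. The third follows from $2|x|^{2k-1}\le x^{2k}+x^{2k-2}$ and $\gamma_k\le6\gamma_{k-1}$.

(a) By (2), $\log\phi''$ is $7r$-Lipschitz. So $\phi''\le e\,\phi''(x)$ between $x-u$ and $x+u$.

(b) Since $\phi\le2$ on $[-\frac12,\frac12]$, we have $\int e^{-\kappa\phi}\ge e^{-2\kappa}$. For $|x|>2$ we have $\phi(x)\ge4^r+x^2$. Finally, $\int_{|x|>2}e^{-\kappa x^2}dx\le e^{-4\kappa}$.

(c) For $\theta\in[0,1]$ put $\psi_\theta=\phi-\theta\phi''/(8r^2)$. By (2), $\phi/2\le\psi_\theta\le\phi$. Let $\mathbb E_\theta$ denote expectation for the density proportional to $e^{-\kappa\psi_\theta}$. Then
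$$\mathbb E_\theta\phi^3\le8^3+e^{2\kappa}\int_{\phi>8}\phi^3e^{-\kappa\phi/2}\le8^3+\int\phi^3e^{-\phi/4}\le C,$$
where the last step uses $\phi\ge x^2$. Therefore
$$\frac{d}{d\theta}\log\mathbb E\exp\frac{\theta\kappa\phi''(Z)}{8r^2}=\frac{\kappa}{8r^2}\,\mathbb E_\theta\phi''\le\frac{C\kappa}{r^2}.$$
Integrate from $0$ to $b_i^2/\beta^2$. Since $\phi''$ is an increasing function of $|x|$, domination and independence give
$$\mathbb E\exp\Big(\frac{\kappa}{8r^2\beta^2}\sum_ib_i^2\phi''(Z_i)\Big)\le\exp\frac{C\kappa d}{r^2\beta^2}.$$
Markov's inequality finishes the proof. ∎

For the proof of Theorem 1, fix the parameters
$$p=\lceil2\ell\rceil,\qquad q=\lceil\sqrt\ell\,\rceil+1,\qquad m=3\lambda+\log(66d),$$
$$\kappa=\max\{1,m/d\},\qquad h=m/p+\log(2\Delta).$$
Then $4\le p\le3\ell$, $q\le p$, $\ell\le m$ and $\kappa2^p\ge\kappa d\ge m$.

Define the *wall* $w(x)=(|x|-2)_+^p$. For integers $j\ge0$ define the probability densities
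$$f_j(x)=z_j^{-1}\exp\big(-\kappa\phi_q(x)-\kappa2^{-j}w(x)\big),$$
and put $z_\infty=\int e^{-\kappa\phi_q}$. Increasing $j$ by one halves the strength of the wall. Part (c) below shows that this moves points only by a relative amount $1/p$.

**Lemma 6.**

(a) $1-\frac1{2N}\le z_j/z_\infty\le1$.

(b) If $X\sim f_j$ and $Z\sim\nu_q$, then $|X|$ is stochastically dominated by $|Z|$. If also $j\le p$, then $\mathbb P\{|X|>6\}\le2e^{-m}$.

(c) For $k\ge0$, the increasing map $\tau_{j,k}$ that transports $f_j$ to $f_{j+k}$ satisfies
$$|\tau_{j,k}(x)-x|\le(k/p)\,|\tau_{j,k}(x)|.$$

(d) If $|u|\le1/p$, then $D_uw(x)\le30u^2(p^2w(x)+1)$.

*Proof.* We use the standard fact that a monotone likelihood ratio implies stochastic domination.

(a) The wall is nonnegative and vanishes on $[-2,2]$. Lemma 5(b) gives
$$1\ge z_j/z_\infty\ge1-e^{-4^q}\ge1-N^{-2}.$$

(b) The ratio $f_j/\nu_q$ is nonincreasing in $|x|$. For $j\le p$ and $|x|>6$, it is at most $2\exp(-\kappa2^{-p}4^p)\le2e^{-m}$.

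(c) Let $X\sim f_j$, $X'\sim f_{j+k}$ and $\rho=2^{k/p}$. The ratio $f_{j+k}/f_j$ is nondecreasing in $|x|$. The density of $\rho X$ divided by $f_{j+k}$ is proportional to
$$\exp\Big(\kappa\big[\phi_q(x)-\phi_q(x/\rho)\big]+\kappa2^{-j-k}\big[(|x|-2)_+^p-(|x|-2\rho)_+^p\big]\Big),$$
which is also nondecreasing in $|x|$. Hence $|X|\le|X'|\le\rho|X|$ in the stochastic order.

The densities are even, so $\tau_{j,k}$ is odd and $x\le\tau_{j,k}(x)\le\rho x$ for $x\ge0$. Now use $1-1/\rho\le k/p$.

(d) Put $y=\max\{|x|-2,\frac12\}$. Between $x-u$ and $x+u$,
$$w''\le p^2(y+1/p)^{p-2}\le e^2p^2y^{p-2}\le4e^2p^2y^p\le30p^2\big(w(x)+2^{-p}\big).$$
Finally, $p^22^{-p}\le1$ because $p\ge4$. ∎

## 4. Averaging over a shared label

Let $\pi$ be the geometric law $\pi_j=(1-e^{-h})e^{-hj}$, $j\ge0$.

**Lemma 7.** Let $|E|\le N$, let $K_i\ge0$ be integers for $i\in E$, and put
$$F(x)=\sum_{j\ge0}\pi_j\prod_{i\in E}f_{K_i+j}(x_i),\qquad x\in\mathbb R^E.\tag{3}$$
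If $\|v\|_\infty\le1/(7p)$, then for **every** $x$,
$$D_v(-\log F)(x)\le3\kappa\sum_{i\in E}v_i^2\phi_q''(x_i)+30\kappa\|v\|_2^2+60p^2(h+1)\|v\|_\infty^2 .$$

*Proof.* Write $F(x)=\exp\big(-\kappa\sum_i\phi_q(x_i)\big)\,G(x)$, where
$$G(x)=\sum_jc_je^{-2^{-j}H(x)},\qquad H(x)=\kappa\sum_i2^{-K_i}w(x_i),\qquad c_j=\frac{\pi_j}{\prod_iz_{K_i+j}}.$$
By Lemma 5(a), the first factor of $F$ contributes at most the first term of the claimed bound. It remains to treat $G$.

By Lemma 6(a),
$$c_j/c_{j+1}\le e^h\big(1-\tfrac1{2N}\big)^{-N}\le e^{h+1}.$$
Fix $x$ and define probability weights $\omega_j=c_je^{-2^{-j}H(x)}/G(x)$. Shifting the index by one gives
$$\sum_j\omega_je^{2^{-j}H(x)/2}=\frac1{G(x)}\sum_jc_je^{-2^{-(j+1)}H(x)}\le e^{h+1}.$$
Put $\alpha=\sum_j\omega_j2^{-j}\le1$. Jensen's inequality yields
$$\alpha H(x)\le2(h+1).\tag{4}$$

A second use of Jensen's inequality gives
$$\frac{G(x\pm v)}{G(x)}=\sum_j\omega_je^{-2^{-j}(H(x\pm v)-H(x))}\ge e^{-\alpha(H(x\pm v)-H(x))}.$$
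Multiply these two inequalities and apply Lemma 6(d):
$$D_v(-\log G)(x)\le\alpha D_vH(x)\le30p^2\|v\|_\infty^2\,\alpha H(x)+30\kappa\|v\|_2^2 .$$
Now apply (4). ∎

## 5. Proof of Theorem 1

Let
$$\sigma=C_0\big(\sqrt d+\sqrt{m\ell}+\ell\sqrt{\log\Delta}\big),$$
where $C_0$ is a large absolute constant. Since $m\ge\ell$, we may assume $\sigma\ge7p$.

### The walk

One copy of the walk stores vectors $X,Y\in\mathbb R^n$ and an integer label $j_E\ge0$ for each distinct set $E$ of the cover seen so far. Put $J_i=\sum_{E\ni i}j_E$. The walk maintains the following invariant.

> **(I)** The labels are independent with law $\pi$. Given the labels, the $X_i$ are independent with densities $f_{J_i}$. The vector $Y$ has density $\nu_p^{\otimes n}$ and is independent of $X$ and the labels.

Initially there are no labels, and we sample $X$ and $Y$ according to (I).

When $a_t$ and $E=E_t$ arrive, write $a_t/\sigma=v+v'$, with $v$ supported on $E$ and $v'$ supported off $E$. Then perform three steps.

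1. **Open.** If $E$ is new, draw a fresh $j_E^0\sim\pi$. For each $i\in E$, replace $X_i$ by $\tau_{J_i,j_E^0}(X_i)$, using the old value of $J_i$. Then create the label $j_E=j_E^0$.
2. **Move.** Put $K_i=J_i-j_E$ for $i\in E$, and define $F$ by (3). Apply to $(X_E,Y)$ the Metropolis step for $F\otimes\nu_p^{\otimes n}$ in direction $(v,v')$. Call its increment $\delta_t$.
3. **Refresh.** Redraw $j_E$, choosing the value $j$ with probability proportional to $\pi_j\prod_{i\in E}f_{K_i+j}(X_i)$.

Step 1 preserves (I) by the definition of $\tau$.

For steps 2 and 3, condition on all labels other than $j_E$ and on the coordinates of $X$ outside $E$. These do not change, and they determine the $K_i$. The conditional density of $(j_E,X_E,Y)$ is
$$\pi_j\prod_{i\in E}f_{K_i+j}(x_i)\;\nu_p^{\otimes n}(y).$$
Step 2 preserves its $(X_E,Y)$-marginal, which is $F\otimes\nu_p^{\otimes n}$. Step 3 restores the conditional law of $j_E$ given $(X_E,Y)$. Hence (I) holds after steps 1 and 3 of every round.

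We run three copies and couple their Move steps as in Section 2.

### The steps are balanced

By Lemmas 7 and 5(a), the second difference in the Move step is at most $\sigma^{-2}$ times
$$3\kappa\sum_{i\in E}a_t(i)^2\phi_q''(X_i)+3\kappa\sum_{i\notin E}a_t(i)^2\phi_p''(Y_i)+30\kappa d+60p^2(h+1).$$
Apply Lemma 5(c) to the first sum with $(r,\beta)=(q,1)$, conditionally on the labels. Lemma 6(b) supplies the required domination. Apply it to the second sum with $(r,\beta)=(p,\ell^{-1/2})$.

With probability at least $1-2e^{-m}$, the displayed quantity is therefore at most
$$C\big(\kappa d+q^2m+p^2m/\ell+p^2(h+1)\big)\le C\big(d+m\ell+\ell^2\log\Delta\big)\le\sigma^2,$$
provided $C_0$ is large enough. So all $3T$ Move steps are balanced, except with probability $6Te^{-m}$.

### The coordinates stay bounded

For $j\sim\pi$, the choice of $h$ gives
$$\mathbb Ee^{mj/p}\le\big(1-\tfrac1{2\Delta}\big)^{-1}\le e^{1/\Delta}.$$
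Hence a sum of at most $\Delta$ independent variables with law $\pi$ exceeds $p$ with probability at most $e^{1-m}$. This applies to $\sum_{E\ni i}j_E^0$. It also applies to $J_i$ whenever (I) holds. At each such moment, Lemmas 6(b) and 5(b) give
$$\mathbb P\{|X_i|>6\}\le5e^{-m},\qquad\mathbb P\{|Y_i|>2\}\le e^{-m}.$$

Fix a copy and a coordinate $i$. Except with probability
$$\big(5(2T+1)+(T+1)+3\big)e^{-m}\le20Te^{-m},$$
all of the following hold:

* $|X_i|\le6$ initially and after steps 1 and 3 of every round;
* $|Y_i|\le2$ throughout;
* $\sum_{E\ni i}j_E^0\le p$.

On this event, Lemma 6(c) shows that the Open steps move $X_i$ by a total of at most
$$\sum_{E\ni i}6j_E^0/p\le6 .$$
The Move step in round $s$ changes $X_i+Y_i$ by exactly $\delta_sa_s(i)/\sigma$. Consequently, for every $t\le T$,
$$\Big|\sum_{s\le t}\delta_sa_s(i)\Big|\le(12+4+6)\sigma=22\sigma .$$

### Conclusion

A coordinate with $\sum_t|a_t(i)|\le1$ has discrepancy at most $1$ under any signing. Every other coordinate has $\sum_ta_t(i)^2>1/T$, so there are at most $dT^2$ of them.

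Take a union bound over these coordinates and the three copies. We obtain $\operatorname{disc}_T\le66\sigma$, except with probability
$$60dT^3e^{-m}+6Te^{-m}\le66dT^3e^{-m}=(Te^{-\lambda})^3 .$$
This is at most $Te^{-\lambda}$ when $Te^{-\lambda}\le1$. Otherwise the theorem is trivial.

Finally, $m\ell=3\lambda\ell+\ell\log(66d)\le C(\lambda\ell+d)$, so $\sigma$ has the claimed order. ∎

## 6. Proof of Theorem 2

We construct a density for which every step is balanced. The parameters of Section 3 are no longer in use.

Write $|x|_p=(\frac1n\sum_i|x_i|^p)^{1/p}$. Let $P$ be the least power of two with $P\ge\max\{2,\log n\}$. Then $P\le C\log n$ and $\|x\|_\infty\le e|x|_P$. Define
$$U_0(x)=\sum_{p\in\{2,4,8,\dots,P\}}\frac{|x|_p^2}{4p^2},\qquad W(x)=\frac{|x|_P^2}{4P}.$$
Let $\mu_0\propto e^{-U_0}$ and $\mu\propto e^{-U_0-W}$ be the corresponding probability measures.

**Balance.** For $p\ge2$, the standard smoothness inequality for $L_p$ [BCL] states that
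$$|x+v|_p^2+|x-v|_p^2\le2|x|_p^2+2(p-1)|v|_p^2 .$$
For $v\in[-1,1]^n$ we have $|v|_p\le1$. So, at every $x$,
$$D_v(U_0+W)(x)\le\sum_{p\in\{2,4,8,\dots\}}\frac1{2p}+\frac12=1 .$$

Run three Metropolis walks $X^1,X^2,X^3$ for $\mu$, started from $\mu$, in the directions $a_t$. Every step is balanced. Thus, for all $t$,
$$S_t=\sum_{b=1}^3(X_t^b-X_0^b),\qquad X_t^b\sim\mu.\tag{5}$$

**Moments of $\mu_0$.** Put $M_p=\frac1n\mathbb E_{\mu_0}|x|_p^2$. Since $\mu_0$ has Gaussian decay, integration by parts gives
$$\mathbb E_{\mu_0}\langle V,\nabla U_0\rangle=\mathbb E_{\mu_0}\operatorname{div}V$$
for every Lipschitz vector field $V$. Taking $V(x)=x$ gives $2\,\mathbb E_{\mu_0}U_0=n$, so $M_2\le8$.

Now let $p\in\{2,4,8,\dots,P\}$ and take $V_i(x)=x_i^{p+1}/|x|_p^p$, with $V(0)=0$. This field is homogeneous of degree one and smooth away from $0$, so it is Lipschitz. Its divergence is
$$\operatorname{div}V=(p+1)n-p\,|x|_{2p}^{2p}/|x|_p^{2p}\le(p+1)n .$$

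Both $V_i$ and the $i$-th partial derivative of each summand of $U_0$ have the sign of $x_i$. Keeping only the summand with index $p$ gives
$$\langle V,\nabla U_0\rangle\ge\frac{Q(x)}{2p^2},\qquad Q(x)=\frac{|x|_{2p}^{2p}}{|x|_p^{2p-2}} .$$
Hence $\mathbb E_{\mu_0}Q\le2p^2(p+1)n\le3p^3n$.

Since $|x|_{2p}^2=Q^{1/p}(|x|_p^2)^{1-1/p}$, Hölder's inequality gives
$$M_{2p}\le(3p^3)^{1/p}M_p^{1-1/p}\le(3p^3)^{1/p}\max\{1,M_p\}.$$
Iterating,
$$M_P\le8\prod_{k\ge1}(3\cdot8^k)^{2^{-k}}=8\cdot3\cdot64=1536 .$$

**Tails.** By the definition of $\mu$ and Jensen's inequality,
$$\mathbb E_\mu e^W=\frac1{\mathbb E_{\mu_0}e^{-W}}\le\exp(\mathbb E_{\mu_0}W)\le e^{384n/P}.$$
The function $e^W$ is convex and even, so (5) gives $\mathbb Ee^{W(S_t/6)}\le e^{384n/P}$. Also $W(S_t/6)\ge\|S_t\|_\infty^2/(144e^2P)$. Markov's inequality now yields
$$\mathbb P\big\{\|S_t\|_\infty^2>144e^2(384n+\lambda P)\big\}\le e^{-\lambda}.\qquad∎$$

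## 7. Proof of Theorem 3

Put
$$r=\lfloor\log_4d\rfloor,\qquad b=\lfloor8R^2/r^2\rfloor+1,\qquad k=rb .$$
Then $r\sqrt{b/2}>2R$. Since $R\ge\log d$, we also have $k\le8R^2/r+r\le CR^2/\log d$.

**One block.** Given signs $s_1,\dots,s_b$, choose $u_1,\dots,u_b\in\mathbb R^2$ recursively, by a fixed rule, so that
$$\|u_j\|_2=2^{-1/2},\qquad u_j\perp\sum_{i<j}s_iu_i .$$
Then $u_j$ depends only on $s_1,\dots,s_{j-1}$, and $\|u_j\|_1\le1$. Moreover,
$$\Big\|\sum_{j\le b}s_ju_j\Big\|_1\ge\Big\|\sum_{j\le b}s_ju_j\Big\|_2=\sqrt{b/2}.$$

Carry out this construction successively in $r$ disjoint coordinate planes of $\mathbb R^{2r}$. Then apply the map
$$y\mapsto(\langle y,\xi\rangle)_{\xi\in\{\pm1\}^{2r}},$$
which embeds $\ell_1^{2r}$ isometrically in $\ell_\infty^{4^r}\subseteq\ell_\infty^d$.

For each $s\in\{\pm1\}^k$ this produces $a_1,\dots,a_k\in[-1,1]^d$. Each $a_j$ depends only on $s_1,\dots,s_{j-1}$, and
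$$\Big\|\sum_{j\le k}s_ja_j\Big\|_\infty\ge r\sqrt{b/2}>2R.\tag{6}$$

**Many blocks.** Concatenate $\lfloor T/k\rfloor$ blocks built from independent uniform sign vectors $s$, and pad with zero vectors.

Within a block, $s_j$ is independent of the past and of the algorithm's sign for $a_j$. So, conditionally on the earlier blocks, the algorithm's signs agree with $s$ on the whole block with probability exactly $2^{-k}$. When they agree, (6) shows that the prefix sum just before the block or at its end has norm greater than $R$. Therefore
$$\mathbb P\{\operatorname{disc}_T>R\}\ge1-(1-2^{-k})^{\lfloor T/k\rfloor}.$$

By averaging, the same inequality holds for some fixed input sequence. The right side is at least $2^{-k}$. If $T\ge16^k$, then $2^{-k}\lfloor T/k\rfloor\ge T4^{-k}\ge\sqrt T$, so it is at least $1-e^{-\sqrt T}$. ∎

Placing the blocks on disjoint sets of coordinates gives the same conclusion for $d$-sparse sequences with at most $k$ nonzero entries per row. The threshold $\log T\log\log T$ is therefore necessary even when all rows have $O(\log T)$ nonzero entries.

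## References

[AA] I. Aden-Ali, *Optimal online discrepancy minimization in linear time*, arXiv:2607.04388.

[A+] M. Ajtai, J. Aspnes, M. Naor, Y. Rabani, L. Schulman, O. Waarts, *Fairness in scheduling*, J. Algorithms 29 (1998).

[AT] D. J. Altschuler, K. Tikhomirov, *Online Beck–Fiala down to logarithmic sparsity*, arXiv:2607.14238.

[BCL] K. Ball, E. Carlen, E. Lieb, *Sharp uniform convexity and smoothness inequalities for trace norms*, Invent. Math. 115 (1994).

[BS] N. Bansal, J. Spencer, *On-line balancing of random inputs*, Random Structures & Algorithms 57 (2020).

[H] A. Hmadi, *Online balancing of vectors with small coordinates*, arXiv:2608.12490.

[KRR] J. Kulkarni, V. Reis, T. Rothvoss, *Optimal online discrepancy minimization*, STOC 2024, arXiv:2308.01406.

[S] J. Spencer, *Balancing games*, J. Combin. Theory Ser. B 23 (1977).

[SV] G. Smirnov, R. Vershynin, *Discrepancy and Fisher information*, preprint, 2026.

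[W] N. Wengiel, *Online discrepancy of sparse random vectors over long horizons*, arXiv:2610.34410.
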